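\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}

\title{Critical tournaments of every order\\ above a polynomial threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wang constructed, for each $k\ge3$, circulant tournaments that are
$k$-critical for both the clique number and the dichromatic number. Their
orders form one residue class modulo an integer $m_k$, and the proof gives an
$m_k$ of tower type. We show that for $k\ge4$ such doubly critical tournaments
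exist of \emph{every} order $N\ge Ck^7$, where $C$ is an absolute constant. For
all $k\ge3$ they can be chosen circulant when $N\ge Ck^7$ is odd and
$N\equiv1\pmod{k-1}$, so one may take $m_k=O(k^7)$. For the clique number alone
we obtain critical tournaments of every order $N\ge Ck^7$, and critical
circulants of every odd order $N\ge Ck^7$.
\end{abstract}

\section{Introduction}

Let $\sigma$ be a linear order of the vertices of a tournament $T$. The
\emph{backedge graph} joins two vertices when the arc between them goes from the
later to the earlier one. Its cliques are \emph{backedge cliques}. The
\emph{clique number} $\omega(T)$ is the minimum, over all $\sigma$, of the
largest size of a backedge clique \cite{Kim,AACL}. The \emph{dichromatic number}
$\chi(T)$ is the least number of transitive sets that partition $V(T)$. We have
$\omega\le\chi$, and deleting a vertex lowers each parameter by at most one.

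A tournament $T$ is \emph{$k$-$\omega$-critical} if $\omega(T)=k$ and
$\omega(T-w)=k-1$ for every vertex $w$. It is \emph{doubly $k$-critical} if, in
addition, the same holds for $\chi$. A \emph{circulant} is a tournament on $\Z_N$
that is invariant under translations. It is regular and vertex-transitive, and
$N$ must be odd. We write $A\Ra B$ when all arcs between $A$ and $B$ go from $A$
to $B$.

\paragraph{Previous results.}
Aboulker, Aubian, Charbit and Lopes \cite{AACL} conjectured that there are
infinitely many $k$-$\omega$-critical tournaments for every $k\ge3$. Aubian and
Coulomb \cite{AC} gave families for $k=3,4$, found with Aboulker and Charbit, and
Lelarge \cite{Lel} gave one for $k=5$. Infinite $\chi$-critical families go back
to Neumann-Lara and Urrutia \cite{NU}. The strongest previous result that we know
of is the following, which settled the conjecture.

\begin{theorem}[Chen and Wang {\cite[Theorem 1.3]{CW}}]\label{thm:CW}
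For every $k\ge3$ there is a positive even integer $m_k$ such that every $N>1$
with $N\equiv1\pmod{m_k}$ is the order of a doubly $k$-critical circulant.
\end{theorem}

The proof is by induction on $k$. Each step perturbs rational coordinates by
powers $t,t^2,\dots,t^m$, where $m$ is roughly the order of the previous
tournament, and then clears denominators. As written, it therefore gives an
$m_k$ that grows like a tower of height linear in $k$.

Tournaments of polynomial order with $\omega\ge k$ are known. Aboulker et al.\
\cite[Section 6]{POD} give explicit ones, and note that a random construction of
Alon, Pach and Solymosi has order $k^{3+o(1)}$. So \emph{some}
$k$-$\omega$-critical tournament has polynomial order. However, passing to a
critical subtournament gives no control of the exact order, the symmetry, or the
dichromatic number.

\paragraph{New results.}

\begin{theorem}\label{thm:main}
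Let $k\ge3$ and $N\ge 2\cdot10^{12}\,k^7$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\ge4$ or $N$ is odd, there is a doubly $k$-critical tournament of
order $N$.
\item If $N$ is odd and $N\equiv1\pmod{k-1}$, there is a doubly $k$-critical
circulant of order $N$.
\item There is a $k$-$\omega$-critical tournament of order $N$. If $N$ is odd, it
can be chosen circulant.
\end{enumerate}
\end{theorem}

By (b), Theorem~\ref{thm:CW} holds with $m_k$ equal to any even multiple of $k-1$
that is at least $2\cdot10^{12}k^7$. Parts (a) and (c) remove the congruence
condition. Above the threshold, they determine exactly which orders occur for
$k$-$\omega$-critical tournaments, for $k$-$\omega$-critical circulants, and (when
$k\ge4$) for doubly $k$-critical tournaments. The threshold cannot be lowered
below $k^2/2$, because Gutowski and Rams \cite{GR} proved
$\omega(T)\le\sqrt{2|V(T)|}$.

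We do not determine the best exponent. We also leave open whether doubly
$3$-critical tournaments of large even order exist, and whether the congruence in
(b) is needed.

\paragraph{Method.}
From \cite{CW} we keep three ideas: colouring by intervals of $\Z_N$, a backward
clique of anchors, and bounding $\omega$ from below through the in-neighbourhood
of the first vertex of an order. We replace the induction by an algebraic gadget
with $O(k^5)$ vertices, called a cluster. In Section~\ref{sec:frames} we show that,
in an order with no backedge $k$-clique, a cluster behaves like a single vertex
whose arcs to certain other objects may be chosen after the order is known.
Section~\ref{sec:circle} places clusters in $\Z_N$. Section~\ref{sec:split}
reaches the other residues modulo $k-1$ by splitting vertices in a way that
preserves both kinds of criticality.

\section{Clusters and frames}\label{sec:frames}

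Throughout, $k\ge3$, $K=k-1$, $n=k-2$, and $p$ is a prime with $24k\le p\le48k$.

\subsection{The labels}

Let $\Gamma=\F_{p^2}\times\F_{p^2}\times\F_p$. Using a basis of $\F_{p^2}$, write
$g\in\Gamma$ as $(g_1,\dots,g_5)$ with $g_i\in\{0,\dots,p-1\}$, where $g_1,g_2$
are the coordinates of the first factor. Order $\Gamma$ lexicographically. Fix
also an additive isomorphism of $\Gamma$ with $\F_{p^5}$, and let
$\eta:\Gamma\to\{0,\pm1\}$ be the quadratic character of that field. With $\Tr$
the trace from $\F_{p^2}$ to $\F_p$, put
\[
X=\{(x,x^2,\Tr x^3):x\in\F_{p^2}\},\qquad \e=(0,0,1),\qquad
E=X-X+\{\e,2\e,\dots,k\e\}.
\]
Call a sequence $g^{(1)},g^{(2)},\dots$ in $\Gamma$ a \emph{chain} if
$g^{(j)}-g^{(i)}\in E$ whenever $i<j$.

We use Weil's bound \cite[Theorem 5.38]{LN}: if $\psi$ is a nontrivial additive
character of $\F_q$ and $f\in\F_q[x]$ has degree $d\ge1$ coprime to $q$, then
$|\sum_x\psi(f(x))|\le(d-1)\sqrt q$.

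\begin{lemma}\label{lem:alg}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E\cap(-E)=\varnothing$.
\item If $S_1,\dots,S_n\subseteq\Gamma$ each have at least $p^4$ elements, there
is a chain with $g^{(i)}\in S_i$ for all $i$.
\item If $Z\subseteq\Gamma$, $|Z|\le4kp$ and $m\le k$, there is a chain of length
$m$ that avoids $Z$ and whose terms have arbitrarily prescribed first two
coordinates.
\item Let $S\subseteq\Gamma$ with $|S|=4p^4$. For all but at most $p$ elements
$g\in\Gamma$, each of the equations $\eta(g-h)=1$ and $\eta(g-h)=-1$ has at least
$p^4$ solutions $h\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\xi_1+\xi_2-\xi_3-\xi_4+j\e=0$ with $\xi_i\in X$ and
$2\le j\le2k$. The sum and the sum of squares determine an unordered pair in
$\F_{p^2}$. Hence $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$ as multisets, and $j\e=0$.
This contradicts $2k<p$.

For (b) and (c), note that for any $t\in\Gamma$, a sequence of length at most $k$
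with $g^{(i)}\in t+i\e+X$ is a chain.

(b) The sum of a nontrivial character of $\Gamma$ over $X$ has the form
$\sum_x\psi(ax+bx^2+cx^3)$ with $(a,b,c)\ne0$. By Weil's bound its modulus is at
most $2p$. For $S\subseteq\Gamma$, the function $f(t)=|(t+X)\cap S|$ has mean
$|S|/p^3$, and Parseval's identity gives
\[
\sum_{t\in\Gamma}\bigl(f(t)-|S|/p^3\bigr)^2\le4p^2|S|.
\]
If $|S|\ge p^4$, then $f$ therefore has at most $4p^8/|S|\le4p^4$ zeros. Since
$4np^4<p^5$, there is a $t$ such that $t+i\e+X$ meets $S_i$ for every $i$.

(c) Choose $t$ uniformly at random. Exactly one element $g^{(i)}$ of $t+i\e+X$ has
the prescribed first two coordinates, and it is uniformly distributed over the
$p^3$ elements of $\Gamma$ with those coordinates. The probability that some
$g^{(i)}$ lies in $Z$ is at most $4k^2/p^2<1$.

(d) We have the standard identity $\sum_g\eta(g-h)\eta(g-h')=-1$ for $h\ne h'$.
Hence
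\[
\sum_{g}\Bigl(\sum_{h\in S}\eta(g-h)\Bigr)^2=|S|(p^5-|S|)<4p^9 .
\]
If one equation has fewer than $p^4$ solutions, the other has at least $3p^4$, so
$g$ contributes more than $4p^8$ to this sum.
\end{proof}

\subsection{Frames}

A \emph{cluster} in a tournament is a set of $2p^5$ vertices, labelled
bijectively by $\Gamma\times\{0,1\}$, in which every arc goes from the
lexicographically smaller label to the larger. The vertex $(g,0)$ is the
\emph{core} with label $g$, and $(g,1)$ is the \emph{probe} with label $g$.

Two disjoint clusters are \emph{linked} if the following rules hold whenever $x$
lies in one of them, $y$ lies in the other, and their labels are $g$ and $h$.
\begin{itemize}
\item If $x,y$ are both cores or both probes, and $h-g\in E$, then $x\to y$.
\item If $x$ is a probe and $y$ is a core, then $x\to y$ when $\eta(g-h)=1$, and
$y\to x$ when $\eta(g-h)=-1$.
\end{itemize}
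These rules are consistent by Lemma~\ref{lem:alg}(a).

A vertex $a$ outside a cluster is \emph{linked to it with rank}
$\rho\in\{0,\dots,p-1\}$ if every core sends an arc to $a$, and the probe with
label $g$ sends an arc to $a$ exactly when $g_2\ge\rho$.

A \emph{frame} consists of a vertex $s$ called the \emph{root}, at most $k$
further vertices called \emph{anchors}, and at most $2n$ clusters, all pairwise
disjoint. The root and the anchors have distinct ranks in $\{0,\dots,p-1\}$, and
the root has the smallest. Within a frame, ``linked'' refers to these ranks. We
require:
\begin{enumerate}[label=(F\arabic*)]
\item Every anchor sends an arc to $s$. Every cluster $A$ is linked to $s$ or
satisfies $A\Ra s$.
\item Every cluster belongs to a set of $n$ pairwise linked clusters of the
frame.
\end{enumerate}

The anchors and clusters are the \emph{nodes} of the frame. Given a linear order
$\prec$ of the nodes, a pair $Y\prec Y'$ is \emph{good} if it is linked or
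$Y'\Ra Y$. A set of nodes is \emph{good} if all its pairs are good and its
anchors appear in increasing order of rank. The frame is \emph{forcing} if every
order of its nodes has a good set of $n+1$ nodes.

\begin{lemma}\label{lem:frame}
If $s$ is the root of a forcing frame in $T$, then every order of $V(T)$ that
begins with $s$ has a backedge clique of size $k$. Hence $\omega(T)\ge k$ if every
vertex is the root of a forcing frame.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ begins with $s$ and has no backedge clique of size $k=n+2$.
By (F1), all cores, and all probes whose label satisfies $g_2\ge\rk(s)$, send arcs
to $s$.

\emph{Step 1. There are pairwise disjoint intervals $J_A$ of $\sigma$, one for
each cluster $A$, such that $J_A$ contains neither $s$ nor an anchor, and contains
exactly $8p^4$ cores of $A$.}

We use the moving-knife procedure of fair division. Scan $\sigma$ from just after
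$s$, cutting it into intervals. Close the current interval just before each
anchor, and skip that anchor. Also close it as soon as it contains $8p^4$ cores of
a cluster $A$ for which $J_A$ is still undefined, and call it $J_A$. This produces
at most $k+2n+1\le3k$ intervals. If some $J_A$ were never defined, each interval
would contain fewer than $8p^4$ cores of $A$. Then $p^5<24kp^4$, a contradiction.

Divide the cores of $A$ in $J_A$ into the first $4p^4$ and the last $4p^4$ in
$\sigma$, and call these sets the \emph{halves} of $A$. Let $Z$ be the set of
labels that are exceptional in Lemma~\ref{lem:alg}(d) for some half of some
cluster. Then $|Z|\le4kp$.

Among the cores of $A$ in $J_A$, let $S^-_A$ consist of the $p^4$ with the
lexicographically smallest labels, and $S^+_A$ of the $p^4$ with the largest. At
least $6p^4$ consecutive elements of $\Gamma$ lie strictly between these two sets
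of labels. So there is a value $\gamma_A$ such that every $g$ with $g_1=\gamma_A$
lies strictly between them.

\emph{Step 2. Let $x$ be a probe of $A$ whose label satisfies $g\notin Z$,
$g_1=\gamma_A$ and $g_2\ge\rk(s)$. Then $x\in J_A$.}

Suppose not. Since $S_A^-\Ra x\Ra S_A^+$, the vertex $x$ is adjacent in the
backedge graph to all of $S_A^-$ if it precedes $J_A$, and to all of $S_A^+$ if it
follows $J_A$. By (F2), take $n$ pairwise linked clusters including $A$. If
$B\ne A$ is one of them, then some half of $B$ lies entirely before $x$ or
entirely after $x$. As $g\notin Z$, that half contains at least $p^4$
in-neighbours and at least $p^4$ out-neighbours of $x$.

Thus, for each of the $n$ clusters $B$, including $A$, at least $p^4$ cores of $B$
in $J_B$ are adjacent to $x$ in the backedge graph. List these $n$ sets from last
to first in $\sigma$ and apply Lemma~\ref{lem:alg}(b). We obtain $n$ cores that
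form a backedge clique. With $x$ and $s$ they form one of size $n+2$, a
contradiction.

\emph{Step 3.} Order the nodes as in $\sigma$, with each cluster $A$ at the
position of $J_A$. Let $Q$ be a good set of $n+1$ nodes. For a cluster $A\in Q$,
let $\tau_A$ be the largest rank among $s$ and the anchors of $Q$ that precede
$J_A$. List the clusters of $Q$ from last to first. By Lemma~\ref{lem:alg}(c) we
can choose probes $x_A\in A$ whose labels form a chain, avoid $Z$, and have first
two coordinates $(\gamma_A,\tau_A)$. By Step 2, $x_A\in J_A$.

These probes and the anchors of $Q$ form a backedge clique. Indeed, two linked
clusters give a backedge because the labels form a chain. If an anchor $a\in Q$ is
linked to $A$, then $x_A\to a$ if and only if $\rk(a)\le\tau_A$. Since ranks
increase along $Q$, this holds if and only if $a$ precedes $J_A$, so again we get
a backedge. Every other pair gives a backedge because it is good. Adding $s$ gives
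a backedge clique of size $n+2$, a contradiction.
\end{proof}

The next lemma is our tool for finding good sets.

\begin{lemma}\label{lem:walk}
Fix an order $\prec$ of the nodes of a frame, and a set $\mathcal A$ of $n$
clusters all of whose pairs are good. Suppose there is a sequence
$a_0,C_1,a_1,\dots,C_m,a_m$, called a \emph{walk}, in which the $a_i$ are anchors
of increasing rank and $C_i\in\mathcal A$, with repeated clusters allowed, such
that:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $a_{i-1}\Ra C_i\Ra a_i$ for $1\le i\le m$;
\item $a_j\to a_i$ whenever $i<j$ and $C_{i+1},\dots,C_j$ are distinct;
\item each $a_i$ forms a good pair with every cluster of $\mathcal A$ that is not
next to it in the walk.
\end{enumerate}
Then there is a good set of $n+1$ nodes.
\end{lemma}

\begin{proof}
Let $j\ge0$ be the least index such that $j=m$ or $C_{j+1}\prec a_j$. Let $i\le j$
be the greatest index such that $i=0$ or $a_i\prec C_i$. Then
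\[
a_i\prec C_{i+1}\prec a_{i+1}\prec\dots\prec C_j\prec a_j .
\]
In particular $C_{i+1},\dots,C_j$ are distinct, so
$Q=\{a_i,\dots,a_j\}\cup(\mathcal A\setminus\{C_{i+1},\dots,C_j\})$ has $n+1$
nodes. Its anchors appear in increasing rank, and their pairs are good by (W2).
The only anchor--cluster pairs of $Q$ that (W3) might not cover are $\{a_i,C_i\}$
and $\{a_j,C_{j+1}\}$. These are good by (W1) and the choice of $i$ and $j$.
\end{proof}

\section{The translation-invariant construction}\label{sec:circle}

Put $M=6(2p)^5$ and $U=3M$. For $(g,\varepsilon)\in\Gamma\times\{0,1\}$ define
\[
\pi(g,\varepsilon)=6\sum_{i=1}^5g_i(2p)^{5-i}+2\varepsilon .
\]
This map is increasing in the lexicographic order, and its values are even
integers in $[0,M)$. The integer $\pi(h,\varepsilon')-\pi(g,\varepsilon)$
determines $\varepsilon'-\varepsilon$, by reduction modulo $6$. It then determines
$h-g$, since an expansion in base $2p$ with digits in $(-p,p)$ is unique.

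In this section we assume that
\begin{equation}\label{eq:N}
N=KL+r,\qquad L\ge13KU,\qquad
\text{and either } r=1,\text{ or } K\ge3\text{ and }3\le r\le K+2 .
\end{equation}
Define points $\alpha_0=0$, $\alpha_1=L$ and $\alpha_i=iL+r-1$ for $2\le i\le K$.
Thus $\alpha_K=N-1$. Give $\alpha_i$ rank $2i$. For $1\le i\le K-1$, define
labelled sets $H_i^-$ and $H_i^+$ by placing the label $(g,\varepsilon)$ at
\[
iL+(3K+i)U+\pi(g,\varepsilon)\qquad\text{and}\qquad
iL+(5K+i)U+\pi(g,\varepsilon),
\]
respectively. Prescribe the following arcs on $\Z_N$.
\begin{enumerate}[label=(P\arabic*)]
\item $x\to x+d$ for all $x$ and all $0<d<L$. This makes each $H_i^\pm$ a cluster,
and gives
\begin{equation}\label{eq:near}
H_i^-\Ra H_i^+\Ra H_{i+1}^-,\qquad
\alpha_i\Ra H_i^\pm\Ra\alpha_{i+1},\qquad H_{K-1}^\pm\Ra\alpha_0 .
\end{equation}
\item $\alpha_j\to\alpha_i$ for $i<j$. If $r\ge3$, also $x\to x+d$ for all $x$
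whenever $L<d<L+r-1$ or $d=(K-1)L$.
\item Every pair consisting of two of the clusters, or of a cluster and a point
$\alpha_i$, is linked unless it is oriented in \eqref{eq:near}.
\end{enumerate}

\begin{lemma}\label{lem:consistent}
The prescribed arcs and all their translates contain no two opposite arcs.
\end{lemma}

\begin{proof}
The difference of any two vertices among the points $\alpha_i$ and the clusters is
an integer in $(-N,N)$ of the form
\[
jL+\zeta U+\delta,\qquad |\zeta|<6K,\quad|\delta|<M .
\]
Call $\zeta$ its \emph{zone}. Two integers in $(-N,N)$ of this form that are
congruent modulo $N$ have the same zone. Indeed, they differ by $0$ or
$\pm(KL+r)$, so $(\zeta-\zeta')U+\delta''$ is a multiple of $L$ for some
$|\delta''|<3M=U$. Its absolute value is less than $13KU\le L$. So it is zero, and
$\zeta=\zeta'$.

Consider two vertices in different clusters, or a cluster vertex and a point
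$\alpha_i$. Their positive difference has $0\le j\le K-1$ and $\zeta\ne0$. Their
circular distance is less than $L$ exactly when $j=0$, or $j=1$ and $\zeta<0$, or
$j=K-1$ and $\zeta>0$. These are exactly the pairs in \eqref{eq:near}. So
translates of (P3) do not conflict with (P1). They do not conflict with translates
of (P2) either, because those differences have zone $0$.

Next we compare (P3) with its own translates. For two clusters,
$\zeta\in\{j,j\pm2K\}$ with $|j|\le K-2$. Hence $|\zeta|<3K$, and $\zeta$
determines $j$. Congruent differences of this kind therefore have the same
$\delta$, and so the same $h-g$ and $\varepsilon'-\varepsilon$. The linking rules
depend only on these data, so there is no conflict.

For a cluster and a point $\alpha_i$ we have $|\zeta|>3K$. Here $|\zeta|$
determines the cluster, and the sign of $\zeta$ determines which vertex is
subtracted. Moreover, for cluster vertices $x,x'$,
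\begin{equation}\label{eq:unique}
x-\alpha_i\equiv x'-\alpha_{i'}\pmod N\quad\Longrightarrow\quad
x=x'\text{ and }i=i' .
\end{equation}
Indeed, $x$ and $x'$ lie in the same cluster, so $x-x'$ is even and $|x-x'|<M$.
The only two distinct points $\alpha_i$ at circular distance less than $M$ are
$\alpha_0$ and $\alpha_K$, and their distance is $1$. This proves
\eqref{eq:unique}, so again there is no conflict.

It remains to consider (P1) and (P2). We must show that no two numbers
$d\in[1,N-1]$, possibly equal, for which they prescribe an arc $x+d\to x$ have sum
$N$. All such $d$ are at least $L$, so those arising from (P1), which exceed
$N-L$, cause no problem. If $r=1$, the others are multiples of $L$, and $N$ is
not. If $r\ge3$, the others are among
\[
jL\ \ (1\le j\le K-2),\quad jL+r-1\ \ (1\le j\le K),\quad L+r,\quad
(K-1)L+\delta\ \ (2\le\delta\le r-1).
\]
Two of them, $jL+\delta$ and $j'L+\delta'$, have sum $N$ only if $j+j'=K$ and
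$\delta+\delta'=r$. None has remainder $1$, so $\delta,\delta'\notin\{1,r-1\}$.
Only $L+r$ has remainder $r$, and $(K-1)L$ is not listed, so
$\delta,\delta'\notin\{0,r\}$. This leaves $j=j'=K-1$, which is impossible because
$K\ge3$.
\end{proof}

Let $T_{L,r}$ be a tournament on $\Z_N$ that contains all translates of the
prescribed arcs. When $N$ is odd we choose it circulant, by orienting each unused
pair of differences $\{d,-d\}$ in one way.

For each $s\in\Z_N$ there are two \emph{standard frames} with root $s$. The root
has rank $0$, and the anchors are $s+\alpha_i$, of rank $2i$, for $1\le i\le K$.
The clusters are either all the $s+H_i^-$ or all the $s+H_i^+$. In each case these
are $n$ pairwise linked clusters, and (F1) holds. The translate by $s$ of
\[
\alpha_1,\ H_1^\pm,\ \alpha_2,\ \dots,\ H_{K-1}^\pm,\ \alpha_K
\]
satisfies (W1)--(W3) in every order of the nodes. So the standard frames are
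forcing.

\begin{lemma}\label{lem:circle}
Under \eqref{eq:N}, the tournament $T=T_{L,r}$ is $k$-$\omega$-critical. If $r=1$,
it is doubly $k$-critical.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:frame} gives $\omega(T)\ge k$. Let $w$ be a vertex. If $r=1$, then
$T-w$ is a union of $K$ intervals of $L$ vertices, each transitive by (P1). Hence
\begin{equation}\label{eq:squeeze}
k\le\omega(T)\le\chi(T)\le\chi(T-w)+1\le k,\qquad
k-1\le\omega(T-w)\le\chi(T-w)\le k-1 .
\end{equation}

If $r\ge3$, order $T-w$ as $w+1,\dots,w+N-1$. By (P1) and (P2), a backedge has
length exactly $L$ or at least $L+r-1$. A backedge clique of size $K+1$ has $K$
consecutive gaps, of total length at most $N-2=KL+r-2$. So all of them equal $L$.
The clique then contains a backedge of length $(K-1)L$, contrary to (P2). Thus
$\omega(T-w)\le k-1$ for every $w$, and $T$ is $k$-$\omega$-critical.
\end{proof}

\section{Splitting vertices}\label{sec:split}

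\begin{lemma}\label{lem:split}
If $K\ge3$, $L\ge13KU$ and $0\le c\le K-1$, there is a doubly $k$-critical
tournament of order $KL+1+c$.
\end{lemma}

We construct a tournament $T$ of this order with $\chi(T-w)\le K$ for every $w$
and $\omega(T)\ge k$. By \eqref{eq:squeeze}, this proves the lemma.

\subsection{Construction}

Start with $T_{L,1}$ on $\Z_{N_0}$, where $N_0=KL+1$. Here $\alpha_i=iL$. Delete
the $c$ \emph{split positions} $b=0,2,\dots,2c-2$, and call the remaining vertices
\emph{old}. For each split position $b$, add two new vertices $z_b$ and $v_b$. Put
$\theta=5KU$. In (S1), an interval stands for the old vertices that it represents
modulo $N_0$. We prescribe the following arcs, and orient all remaining pairs
arbitrarily.
\begin{enumerate}[label=(S\arabic*)]
\item For each split position $b$,
\begin{align*}
[\theta-3L,\,b-2L-1]&\Ra z_b\Ra[b-2L,\,b-L-1], &
[b-L+1,\,b-1]&\Ra z_b\Ra[b+1,\,\theta-1],\\
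[b-2L,\,b-L-1]&\Ra v_b\Ra[b-L,\,\theta-L-1], &
[\theta-L+1,\,b-1]&\Ra v_b\Ra[b+1,\,b+L-1].
\end{align*}
\item $v_b\to z_b$. For $b<b'$, $z_b\to z_{b'}$ and $v_b\to v_{b'}$. For $b\ne b'$,
$z_b\to v_{b'}$.
\item For $1\le i\le K$ and $y\in\{z_b,v_b\}$, we set $b+iL\to y$ and $y\to b-iL$.
The two pairs $\{z_b,\,b+(K-1)L\}$ and $\{v_b,\,b-2L\}$ are excepted.
\item For $0\le\ell\le K$, link $v_b$ with rank $2\ell$ to each cluster
$b-\ell L+H_j^\pm$ whose arcs with $v_b$ are not prescribed by (S1). For
$1\le\ell\le K$, do the same for $z_b$ with rank $2\ell-1$.
\end{enumerate}

We check that these rules are consistent. The four intervals in each row of (S1)
are disjoint and lie in a range of $3L<N_0$ integers.

The $2K$ vertices $b\pm iL$ in (S3) are old and distinct. Those in the intervals
for $z_b$ are
\[
b+(K-2)L\equiv b-2L-1,\quad b-2L,\quad b+(K-1)L\equiv b-L-1,\quad
b\pm KL\equiv b\mp1 .
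\]
Those in the intervals for $v_b$ are $b-2L$, $b+(K-1)L$, $b-L$ and $b\pm KL$. On
these vertices (S1) agrees with (S3), apart from the two excepted pairs.

For fixed $b$, the clusters in (S4) are pairwise disjoint by \eqref{eq:unique}.
Their vertices differ from $b$ by numbers of nonzero zone, so they avoid all split
positions and all vertices $b\pm iL$. Fix $b$ and $\ell$, write $z=z_b$ and
$v=v_b$, and put
\[
Y_i^\pm=b-\ell L+H^\pm_{i+\ell}\qquad(1-\ell\le i\le K-1-\ell).
\]
These subscripts represent every residue modulo $K$ except $-\ell$. We have
\[
Y_i^-\subseteq(iL+3KU,\ iL+4KU),\qquad
Y_i^+\subseteq(iL+\theta+M,\ iL+6KU),
\]
and $KL\equiv-1\pmod{N_0}$. So each interval of (S1) either contains a given
cluster or misses it. With subscripts read modulo $K$, rule (S1) prescribes
exactly
\begin{equation}\label{eq:zv}
\begin{aligned}
Y_{-3}^+&\Ra z\Ra Y_{-2}^\pm, &\qquad Y_{-1}^\pm&\Ra z\Ra Y_0^-,\\
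Y_{-2}^\pm&\Ra v\Ra Y_{-1}^-, &\qquad Y_{-1}^+&\Ra v\Ra Y_0^\pm,
\end{aligned}
\end{equation}
whenever these clusters exist. Thus (S4) is well defined and conflicts with
nothing. Call the resulting tournament $T$.

\subsection{Colouring $T-w$}

Put $\bar w=w$ if $w$ is old, and $\bar w=b$ if $w\in\{z_b,v_b\}$. Partition
$\Z_{N_0}\setminus\{\bar w\}$ into $K$ intervals of $L$ elements, and lift this
partition periodically to $\Z$. The old vertices of each interval start a colour
class.

Let $I_1$ be the last interval whose right end is less than $\theta$. Let $I_0$ be
the interval before it, and $I_2$ the interval after it. Since $K\ge3$, they give
three different classes, and at most one copy of $\bar w$ lies between them. The
interval $I_1$ starts below $0$, and $I_2$ ends at or above $\theta$. So each split
position $b$ falls under one of the following cases.
\begin{itemize}
\item $b\in I_1$. Then $I_1\subseteq[b-L+1,\theta-1]$ and
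$I_0\subseteq[b-2L,\theta-L-1]$. Put $z_b$ in the class of $I_1$, and $v_b$ in the
class of $I_0$.
\item $b\in I_2$. Then $I_2\subseteq[\theta-L+1,b+L-1]$ and
$I_0\subseteq[\theta-3L,b-L-1]$. Put $v_b$ in the class of $I_2$, and $z_b$ in the
class of $I_0$.
\item $b=\bar w$. Then $I_0=[b-2L,b-L-1]$. Put whichever of $z_b,v_b$ is not $w$ in
the class of $I_0$.
\end{itemize}

Give each old vertex its position in the interval of its class. In the class of
$I_0$, give $z_b$ position $b-2L-\frac12$ and $v_b$ position $b-L-\frac12$. In the
other two classes, give them position $b$. The class of $I_1$ receives only
vertices $z_b$, the class of $I_2$ receives only vertices $v_b$, and no class
contains both $z_b$ and $v_b$ for the same $b$. By (P1), (S1) and (S2), every arc
inside a class goes from the smaller position to the larger. Hence
$\chi(T-w)\le K$.

\subsection{The clique number}

By Lemma~\ref{lem:frame}, it suffices to show that every vertex of $T$ is the root
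of a forcing frame.

Let $s$ be an old vertex such that none of $s+L,\dots,s+KL$ is a split position.
The split positions lie in $[0,2K)$, and distinct clusters $s+H_i^\pm$ are more
than $2K$ apart. So at most one of these clusters contains a split position, and
at least one standard frame at $s$ survives in $T$.

Now fix a split position $b$, and write $[i]$ for the old vertex $b+iL$, where
$0<|i|\le K$. The roots that remain are $v=v_b$, $z=z_b$, and $[-\ell]$ for
$1\le\ell\le K$.

For $v$, take the standard frame at $b$ with clusters $b+H_i^+$, and replace its
root by $v$. Condition (F1) holds by (S3), and by (S4) and \eqref{eq:zv} with
$\ell=0$. The nodes are unchanged, so the frame is forcing.

For the other roots we use the following table. The symbol $Y_i$ stands for one of
$Y_i^-,Y_i^+$, to be chosen later. When $\ell=K$, the last walk ends at $v$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
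\begin{tabular}{c|c|c|l|c|c}
row & root & $\ell$ & walk & $y$ & $(\mu,\nu)$\\ \hline
1 & $[-1]$ & $1$ & $z,Y_{K-2},v,Y_0,[1],\dots,Y_{K-2},[K-1]$ & $z$ & $(0,K-3)$\\
2 & $[-2]$ & $2$ & $[-1],Y_{-1},z$ & $z$ & $(0,K-3)$\\
3 & $z$ & $2$ & $v,Y_0,[1],\dots,Y_{K-3},[K-2]$ & $v$ & $(-1,-1)$\\
4 & $[-\ell]$ & $\ge3$ & $[1-\ell],Y_{1-\ell},\dots,[-1],Y_{-1},z,Y_{-2},v,$
  & $v$ & $(-1,-1)$\\
 & & & \qquad $Y_0,[1],\dots,Y_{K-1-\ell},[K-\ell]$ & &
\end{tabular}
\end{center}
The anchors of the frame are the vertices in the walk, and there are at most
$K+1=k$ of them. The ranks of $[i]$, $z$ and $v$ are $2(i+\ell)$, $2\ell-1$ and
$2\ell$. They increase along the walk and exceed the rank of the root. In rows 1,
2 and 4, the clusters of the frame are all the $Y_i^\pm$. In row 3, they are
$Y_{-1}^-$ and all the $Y_i^+$.

Condition (F1) follows from (P1)--(P3) and (S3) when the root is old. In row 3 it
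follows from (S2)--(S4) and \eqref{eq:zv}, because that frame contains neither
$Y_0^-$ nor a cluster with subscript congruent to $-2$.

All pairs of clusters are linked except for the pairs $Y_i^-\Ra Y_i^+$ and
$Y_i^+\Ra Y_{i+1}^-$. So (F2) holds. The required sets are the set of all $Y_i^+$,
the set of all $Y_i^-$, and, in row 3,
$\{Y_{-1}^-,Y_0^+,\dots,Y_{K-3}^+\}$.

To see that the frame is forcing, fix an order $\prec$ of its nodes. With
$y,\mu,\nu$ from the table, \eqref{eq:near} and \eqref{eq:zv} give a directed
cycle of nodes
\[
y\Ra Y_\mu^-\Ra Y_\mu^+\Ra\dots\Ra Y_\nu^-\Ra Y_\nu^+\Ra y .
\]
Some step of this cycle goes backward in $\prec$. If $Y_i^+\prec Y_i^-$ for some
$\mu\le i\le\nu$, then
\[
\{Y_j^-:j\le i\}\cup\{Y_j^+:j\ge i\}
\]
is a good set of $n+1$ clusters, and we are done.

Otherwise, choose $Y_j=Y_j^-$ for $j<\mu$ and $Y_j=Y_j^+$ for $j>\nu$. For
$\mu\le j\le\nu$, use the first of the following rules that applies.
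\begin{itemize}
\item If $Y_\mu^-\prec y$, choose all signs $-$.
\item If $y\prec Y_\nu^+$, choose all signs $+$.
\item If $Y_{i+1}^-\prec Y_i^+$ for some $\mu\le i<\nu$, choose $+$ for $j\le i$
and $-$ for $j>i$.
\end{itemize}
Let $\mathcal A$ be the set of the $n$ chosen clusters. A sign $+$ is followed by
a sign $-$ only at the backward step in the third rule, so all pairs in
$\mathcal A$ are good. Moreover,
\begin{equation}\label{eq:pivot}
\text{each of $Y_\mu^-$ and $Y_\nu^+$, if chosen, forms a good pair with $y$.}
\end{equation}

We now verify the hypotheses of Lemma~\ref{lem:walk}. Condition (W1) follows from
\eqref{eq:near} and \eqref{eq:zv}.

Condition (W2) follows from (P2), (S2) and (S3), once we check the two pairs
excepted in (S3). The pair $z,[K-1]$ occurs only in the walk of row 1, and
$Y_{K-2}$ appears twice between them. The pair $[-2],v$ occurs only in the walk of
row 4, and $Y_{-2}$ appears twice between them. So (W2) requires nothing of these
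pairs.

For (W3), an old anchor is linked to every cluster of $\mathcal A$ that is not
next to it in the walk. The anchors $z$ and $v$ are linked to every cluster not
listed with them in \eqref{eq:zv}. We check the listed clusters row by row.
\begin{itemize}
\item \emph{Row 1.} The residue $-1$ is absent. The cluster $Y_{K-2}$ is next to
both $z$ and $v$, and $Y_0$ is next to $v$. The pairs of $z$ with $Y_0^-$ and
$Y_{K-3}^+$ are covered by \eqref{eq:pivot}.
\item \emph{Row 2.} The residue $-2$ is absent, and $Y_{-1}$ is next to $z$. The
pairs of $z$ with $Y_0^-$ and $Y_{K-3}^+$ are covered by \eqref{eq:pivot}.
\item \emph{Row 3.} The residue $-2$ is absent, and $Y_0$ is next to $v$. The pair
$v,Y_{-1}$ is covered by \eqref{eq:pivot}.
\item \emph{Row 4.} The clusters $Y_{-1}$ and $Y_{-2}$ are next to $z$. The
clusters $Y_{-2}$ and $Y_0$, if the latter exists, are next to $v$. The pair
$v,Y_{-1}$ is covered by \eqref{eq:pivot}. Since $3\le\ell\le K$, a subscript in
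$[1-\ell,K-1-\ell]$ that is congruent to $-3$ or $0$ modulo $K$ equals $-3$ or
$0$, respectively. We chose $Y_{-3}^-$ and $Y_0^+$ when they exist, and these are
linked to $z$.
\end{itemize}
By Lemma~\ref{lem:walk} the frame is forcing. Hence $\omega(T)\ge k$, which
completes the proof of Lemma~\ref{lem:split}.\qed

\section{Proof of Theorem~\ref{thm:main}}

One case of part (c) needs a separate construction. For a tournament $R$, let
$\widehat R$ be obtained by adding a vertex $a$ and a cyclic triangle $C$ with
$a\Ra R\Ra C\Ra a$. Chen and Wang \cite[Lemma 3.1]{CW} proved that
\begin{equation}\label{eq:hat}
\omega(\widehat R)\le2\quad\Longleftrightarrow\quad\chi(R)\le2 .
\end{equation}

\begin{lemma}\label{lem:three}
For every even $N\ge20$ there is a $3$-$\omega$-critical tournament of order $N$.
\end{lemma}

\begin{proof}
Put $m=N-13$, so that $m\ge7$ is odd. Let $R$ have the vertex order
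\[
x_6,x_8,\dots,x_{m-1},\ x_1,\ B_1,\ x_5,\ x_2,\ B_2,\ x_3,\ B_3,\ x_4,\
x_7,x_9,\dots,x_m ,
\]
where each $B_i$ has three vertices. The backedges are the edges of the cycle
$x_1x_2\cdots x_mx_1$ and the edge between the first and last vertex of each
$B_i$. Thus each $B_i$ is a cyclic triangle, and the backedge graph is
triangle-free.

In a partition of $R$ into two transitive sets, each $B_i$ would meet both sets.
Each edge of the odd cycle has some $B_i$ between its ends, so its ends could not
lie in the same set. This is impossible, and hence $\chi(R)\ge3$.

Next, $\chi(R-w)\le2$ for every $w$. If $w$ is some $x_j$, the remaining backedge
graph is a forest. If $w\in B_i$, colour the cycle red and blue so that its only
monochromatic edge is $x_ix_{i+1}$, in red. When $i=1$, this makes $x_5$ blue.
Colour $B_i-w$ blue, and colour the other two triangles so that their backedges
are not monochromatic. Each colour class now has at most one backedge, and that
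backedge joins consecutive vertices of the class. So both classes are transitive.

By \eqref{eq:hat}, $\omega(\widehat R)\ge3$ and $\omega(\widehat R-w)\le2$ for
$w\in V(R)$. For $w=a$, the order $R,C$ has a triangle-free backedge graph. For
$w\in C$, so does the order $a,R,C-w$ with $C-w$ in transitive order. Hence
$\widehat R$ is $3$-$\omega$-critical, and it has $m+13=N$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p\le48k$, we have $13KU\le234K(96k)^5<1.91\cdot10^{12}k^6$. So
$L\ge13KU$ whenever $N\ge2\cdot10^{12}k^7$ and $N=KL+r$ with $1\le r\le K+2$.

Part (b) is Lemma~\ref{lem:circle} with $r=1$. For $k=3$ and odd $N$, part (b)
also gives (a) and (c). For $k=3$ and even $N$, part (c) is
Lemma~\ref{lem:three}.

Let $k\ge4$. For (a), write $N=KL+1+c$ with $0\le c\le K-1$ and apply
Lemma~\ref{lem:split}. For (c), write $N=KL+r$ with $3\le r\le K+2$ and apply
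Lemma~\ref{lem:circle}; the tournament $T_{L,r}$ is circulant when $N$ is odd.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AACL}
P.~Aboulker, G.~Aubian, P.~Charbit and R.~Lopes,
\emph{Clique number of tournaments},
Electron. J. Combin. \textbf{33} (2026), Paper P3.56.

\bibitem{POD}
P.~Aboulker, L.~Crew, J.~Duron, X.~Fan, H.~Jacob, R.~Kimbrough, H.~Koerts,
B.~Moore, S.~Spirkl and S.~Thomass\'e,
\emph{Decomposing tournaments into comparability graphs},
arXiv:2606.07748, 2026.

\bibitem{AC}
G.~Aubian and S.~Coulomb,
\emph{Clique number of tournaments II}, arXiv:2609.07481, 2026.

\bibitem{CW}
G.~Chen and S.~Wang,
\emph{Clique number, colorings, and substitution in tournaments},
arXiv:2609.08658, 2026.

\bibitem{GR}
G.~Gutowski and M.~Rams,
\emph{A note on the complexity of directed clique},
WG 2026, LIPIcs \textbf{376}, 22:1--22:10; arXiv:2602.11773.

\bibitem{Kim}
I.~Kim, \emph{On containment relations in directed graphs},
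Ph.D. thesis, Princeton University, 2013.

\bibitem{Lel}
M.~Lelarge,
\emph{An infinite family of $5$-$\bar\omega$-critical tournaments},
unpublished manuscript, cited in \cite{AC,CW}.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{NU}
V.~Neumann-Lara and J.~Urrutia,
\emph{Vertex critical $r$-dichromatic tournaments},
Discrete Math. \textbf{49} (1984), 83--87.

\end{thebibliography}
\end{document}
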